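# Unoriented Heegaard splittings that need n − 3 stabilizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge 4$ we construct a closed hyperbolic 3-manifold with two genus $n$ Heegaard surfaces that need at least $n-3$ stabilizations to become isotopic as unoriented surfaces. This proves a theorem announced by Bachman in 2008. The manifolds are large surgeries on an explicit alternating link, and the lower bound is the rank of a matrix of linking numbers mod 2.

## 1. Introduction

Two Heegaard surfaces are *equivalent* if they are ambient isotopic. We impose no condition on orientations or on the order of the two handlebodies. The *stable genus* of two Heegaard surfaces is the least genus in which they have equivalent stabilizations.

**Theorem 1.** *For all $p,q\ge 3$ there is a closed, connected, orientable hyperbolic 3-manifold with Heegaard surfaces of genera $p+1$ and $q+1$ whose stable genus is at least $p+q-1$.*

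Taking $p=q=n-1$ gives the main theorem of Bachman's report [B1], where it is stated for $n>5$.

**Corollary 2.** *For each $n\ge4$ there is a closed 3-manifold with two inequivalent unoriented Heegaard splittings of genus $n$ that must be stabilized at least $n-3$ times to become equivalent.*

### Previous results

Hass, Thompson and Thurston [HTT] found genus $n$ splittings that need $n$ stabilizations before an isotopy can exchange their two sides. The two splittings being compared there have the same unoriented surface.

For unoriented surfaces in closed manifolds, Johnson [J1] found splittings of genera $2m-1$ and $2m$ with stable genus $3m-1$. Takao [T] found two genus $2m$ splittings of a reducible manifold with stable genus $3m$. Takao's bound of $n/2$ stabilizations in genus $n$ is the best proved bound that I know; see also the summary in [J2].

The report [B1] announces the bound $n-3$, but sketches only a version for manifolds with torus boundary. The subsequent paper [B2] proves the bound $n-2$ for oriented splittings and $n-4$ for manifolds with torus boundary. Its bound in the closed unoriented case is about $n/2$. I know of no earlier complete proof of the announced statement.

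### What is new

We prove the announced statement in full, with hyperbolic examples and with independent genera. The proof uses no critical surfaces, barrier surfaces, normal surfaces, generalized Heegaard splittings, Rubinstein–Scharlemann graphics or curve complexes. Besides textbook material, it uses two classical results.

**(M)** [Me] A link with a connected, reduced, prime alternating diagram is hyperbolic unless it is a $(2,m)$ torus link.

**(H)** Let $M$ be a closed 3-manifold of sectional curvature at most $-1/2$, and let $\Sigma$ be a closed orientable surface of genus $h$. Fix a $\pi_1$-surjective homotopy class of maps $\Sigma\to M$. For each metric $\sigma$ on $\Sigma$, the class contains a unique harmonic map $\phi_\sigma$. This map minimizes energy, depends continuously on $\sigma$, and has area at most $8\pi(h-1)$. See [ES, Ha, EL] and [Mi, Theorem 3.2], or the summary in [HTT, §5].

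The word "hyperbolic" in Theorem 1 also needs Thurston's theorem that all sufficiently long Dehn fillings of a hyperbolic link exterior are hyperbolic. Nothing else depends on that theorem.

Our link is arranged in a grid. One Heegaard surface sweeps across the grid row by row, and the other column by column. A common stabilization gives a two-parameter family of surfaces of bounded area joining the two sweeps. Some member of this family must cut across both the rows and the columns, and cup products then show that its genus is large.

The use of harmonic maps to control such a family comes from [HTT]. The use of area to keep surfaces off the cores of long fillings goes back to Moriah and Rubinstein [MR]. The filling metric is that of Gromov and Thurston [BH]. The links are Polyak's chainmail links, whose plat forms are related to Heegaard splittings in [MP]; see [A]. The grid is adapted from the potholder curves of [EHLN]. The rank in Lemma 6 is twice the cut-rank of Oum and Seymour [OS].

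Throughout, fix $p,q\ge3$ and put
$$h=p+q-2\ \ge\ \max(p+1,q+1).$$
Equivalent surfaces remain equivalent after stabilization. It therefore suffices to construct surfaces whose genus $h$ stabilizations are inequivalent. Areas of maps are counted with multiplicity.

## 2. The manifold

### The graph

Place disjoint 4-cycles $Q_{ij}$, called *diamonds*, in a planar grid. The index $i=1,\dots,p$ increases upward, and $j=1,\dots,q$ increases to the right. The vertices of $Q_{ij}$ are its west, north, east and south corners $\mathsf w_{ij},\mathsf n_{ij},\mathsf e_{ij},\mathsf s_{ij}$.

Form a plane graph $G$ by adding the following disjoint paths, called *connectors*. Each has $2(p+q)$ edges.

- *Horizontal connectors* join $\mathsf e_{ij}$ to $\mathsf w_{i,j+1}$. *Vertical connectors* join $\mathsf n_{ij}$ to $\mathsf s_{i+1,j}$.
- For $i<p$, a *side cap* joins $\mathsf e_{iq}$ to $\mathsf e_{i+1,q}$ if $i$ is odd, and $\mathsf w_{i1}$ to $\mathsf w_{i+1,1}$ if $i$ is even.
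- For $j<q$, a *top cap* joins $\mathsf n_{pj}$ to $\mathsf n_{p,j+1}$ if $j$ is odd, and a *bottom cap* joins $\mathsf s_{1j}$ to $\mathsf s_{1,j+1}$ if $j$ is even.
- A *corner cap* joins $\mathsf w_{11}$ to $\mathsf s_{11}$.

Here is the case $p=q=3$.

```
      +-----+
      |     |
  +---O-----O-----O                       n
  |   |     |     |                      / \
  +---O-----O-----O---+          O  =   w   e
      |     |     |   |                  \ /
  +---O-----O-----O---+                   s
  |   |     |     |
  +---+     +-----+
```

The construction is symmetric under reflection in the diagonal, which exchanges $p$ and $q$.

The graph $G$ is 2-connected. It arises from the 2-connected $p\times q$ grid graph by replacing vertices with cycles, adding paths and subdividing edges. The edges at each cycle are attached at distinct vertices, so each step preserves 2-connectivity.

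### The link

For each vertex $v$, draw a disc around $v$ with a finger extending just past the midpoint of each incident edge. The boundary circles $K_v$ and $K_{v'}$ cross twice if $vv'$ is an edge, and are otherwise disjoint. Choose the crossings to alternate. This gives a link $L=\bigcup K_v$ with one clasp for each edge. In particular, for $v\ne v'$,
$$\operatorname{lk}(K_v,K_{v'})\text{ is odd}\iff vv'\text{ is an edge of }G. \tag{1}$$

One checkerboard graph of this diagram is $G$ with every edge doubled. That graph is loopless and 2-connected, so the diagram is connected, reduced and prime. Since $L$ has more than two components, it is hyperbolic by (M).

Identify the exterior $N$ of $L$ with the complement of disjoint open cusp neighbourhoods. Its boundary tori $T_v$ are flat. Let $\mu_v,\lambda_v$ be their meridians and longitudes. For a large integer $k$, let
$$M=N\cup\bigcup_v U_v$$
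be the result of filling each $T_v$ along the slope $k\mu_v+\lambda_v$. Write $\gamma_v$ for the core of the solid torus $U_v$. For large $k$, the manifold $M$ is hyperbolic by Thurston's theorem. We will work with a more explicit metric.

### The metric

Keep the hyperbolic metric on $N$. Choose Euclidean coordinates $x,y$ on the universal cover of $T_v$, with the filling slope in the $x$-direction. Write the length of that slope as $\pi e^R$. Then $R=R_v\to\infty$ as $k\to\infty$.

Regard $U_v$ as $T_v\times[0,R]$ with the $x$-circles at $r=0$ collapsed. Fix a smooth function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,-1]$ and $0$ near $[0,\infty)$. Give $U_v$ the metric
$$dr^2+a^2dx^2+b^2dy^2,$$
where
$$a=e^{-R}\big(e^r-\chi(r-R)e^{-r}\big),\qquad b=e^{-R}\big(e^r+\chi(r-R)e^{-r}\big).$$

For $r\le R-1$ this is a smooth hyperbolic tube, and near $r=R$ it is the cusp metric. In between, the sectional curvatures lie in the range spanned by $-a''/a$, $-b''/b$ and $-a'b'/(ab)$. Each of these is $-1+O(e^{-2R})$. So for large $k$, the manifold $M$ has curvature at most $-1/2$. In particular, $M$ is aspherical and $\pi_1M$ has trivial centre.

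The slope $\mu_v$ meets the filling slope once. Hence the core and the straight circles parallel to $\mu_v$ are the fibres of a product structure $U_v=D^2\times S^1$, with $r$ as the radial coordinate on $D^2$. We record two area estimates.

**(A1)** The preimage of a radial segment of $D^2$ has area at most $2\operatorname{length}(\mu_v)$. The preimage of a concentric circle has area at most $4\operatorname{area}(T_v)$. Both bounds follow from $a,b\le 2e^{r-R}$, and neither depends on $k$.

**(A2)** Let $U'=\{r\le r_0\}$, where $0<r_0\le R-1$. A smooth map of a compact oriented surface that represents a nonzero class in $H_2(U',\partial U';\mathbb Z)$ has area at least $2\pi(\cosh r_0-1)$. Indeed, the closed form $a\,dr\wedge dx$ has norm one, restricts to zero on $\partial U'$, and has integral $2\pi(\cosh r_0-1)$ over a meridian disc.

## 3. Two sweeps

**Lemma 3.** *The manifold $M$ has a Heegaard surface $H$ of genus $q+1$. There is a smooth isotopy $S_t$, $0\le t\le1$, of its genus $h$ stabilization with the following properties.*

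1. *The areas of the $S_t$ are bounded independently of $k$.*
2. *One side of $S_0$, and the opposite side of $S_1$, are handlebodies in $N$ that do not depend on $k$.*
3. *For every $t$ there is an $i$ such that the solid tori $U_v$ with $v\in Q_{i1}\cup\dots\cup Q_{iq}$ all lie on the same side of $S_t$.*

*Likewise there are a Heegaard surface $H'$ of genus $p+1$ and an isotopy $S'_t$ with the same properties, except that (3) holds for some $Q_{1j}\cup\dots\cup Q_{pj}$.*

**Proof.** By symmetry it suffices to construct $H$ and $S_t$. Put $g=q+1$.

*Step 1: redraw $G$ as a ladder.* Regard each diamond for a moment as a crossing. The horizontal connectors and side caps form one strand, which zigzags across $q$ vertical strands. Tilt this strand so that it always rises. Apart from the top, bottom and corner caps, we now see the projection of a $g$-strand braid. Its crossings occur in the order
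$$Q_{11},\dots,Q_{1q},\ Q_{2q},\dots,Q_{21},\ Q_{31},\dots$$

Draw each diamond as a rectangle, with the two incoming strands attached at its lower corners and the two outgoing strands at its upper corners. The vertical sides of the rectangles and the connectors between them line up into $g$ vertical paths, which we call *rails*. The horizontal sides are *rungs*, that is, horizontal edges joining adjacent rails. Each remaining cap joins the ends of two adjacent rails. Use one of its middle edges as a rung, and its other edges to extend those two rails. Now $G$ consists of $g$ rails and some rungs.

*Step 2: position $L$.* Draw each $K_v$ as an oval along its rail, with one minimum, one maximum, and a sideways bulge for any incident rung. The clasp at a rung is then a full twist of two monotone strands. At a rail edge, the top of one oval hooks the bottom of the next. Put these *rail clasps* in disjoint thin horizontal slabs containing no vertices and no other clasps. Finally, stretch the first oval on each rail to the bottom of the picture, and the last oval to the top.

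Complete the horizontal planes to a family of parallel spheres in $S^3$. Consider a level above the $g$ lowest minima, below the $g$ highest maxima, and outside the slabs. The sphere at this level meets one oval from each rail, in two points. Its intersection $P$ with $N$ is a sphere with $2g$ holes. The meridians $\partial P$ cut each of the corresponding $g$ tori $T_v$ into an *upper* and a *lower annulus*. Adding one annulus from each of these tori to $P$ gives a closed surface of genus $g$.

*Step 3: sweep.* The following three moves are isotopies of such surfaces in $M$.

(a) *Raise the level without meeting a slab.* The link is a braid in this range, so this is an isotopy in $N$.

(b) *Pass the rail clasp between $v$ and the next vertex $v'$ on its rail, replacing the upper annulus of $T_v$ by the lower annulus of $T_{v'}$.* This too is an isotopy in $N$. To see it, take a vertical cylinder around the clasp, outside which the move is as in (a). The part of $N$ inside the cylinder is the Hopf link exterior $T^2\times I$ with a neighbourhood of an arc $\{\mathrm{pt}\}\times I$ removed. It is therefore a product of a punctured torus with an interval. One end of the product is the twice-punctured bottom of the cylinder together with the upper annulus of $T_v$. The other end is the twice-punctured top together with the lower annulus of $T_{v'}$.

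(c) *At a fixed level, replace the lower annulus of $T_v$ by the upper one.* We use this move once for each $v$, so we may arrange that the two meridians involved are straight in $T_v$. The two annuli are then the preimages of complementary arcs of $\partial D^2$ in $U_v=D^2\times S^1$. Move one arc to the other through arcs made of two radial segments and a concentric circular arc: shrink the circular arc to the centre, then expand it on the other side. By (A1), the preimages have area bounded independently of $k$.

Start just above the $g$ lowest minima, using only lower annuli, and call this surface $H$. Its lower side is the exterior of $g$ trivial arcs in a ball, which is a handlebody in $N$. Raise the level by moves (a) and (b), performing (c) for each $v$ when the level reaches the height of $v$. We finish just below the $g$ highest maxima, using only upper annuli. The upper side is now a handlebody in $N$. Thus $H$ is a Heegaard surface.

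To obtain $S_t$, give all the level spheres $h-g$ small trivial handles near a vertical arc far from $L$, and round corners. For moves (a) and (b), do the rounding in $N$, independently of $k$. For move (c), do it with arbitrarily small additional area. Properties (1) and (2) follow.

The solid tori cross the surface once each, in order of height. Those belonging to $Q_{11},\dots,Q_{1q}$ have all crossed before any belonging to $Q_{p1},\dots,Q_{pq}$ begins to cross. So (3) always holds with $i=1$ or $i=p$. ∎

### Choice of $k$

Lemma 3(2) gives four handlebodies $B\subset N$, two for each sweep. For each one, fix a smooth homotopy of maps $B\to B$ from the identity to a map with image in a spine. Call it the *collapse* of $B$. The final map has rank at most one everywhere.

Choose $A>8\pi(h-1)$, independent of $k$, that exceeds the areas of all $S_t$ and $S'_t$, and the area of each $\partial B$ throughout its collapse. Now fix $k$ so large that the conclusions of §2 hold and
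$$2\pi\big(\cosh(R_v-2)-1\big)>A,\qquad R_v>2,\qquad\text{for all }v. \tag{2}$$

**For the rest of the paper, suppose that the genus $h$ stabilizations of $H$ and $H'$ are equivalent.** We will derive a contradiction.

## 4. A family of surfaces of small area

Let $M=V\cup_\Sigma W$ be a Heegaard splitting whose surface is isotopic to both stabilizations. By isotopy extension there are smooth paths $\Phi_t,\Phi'_t$ of diffeomorphisms isotopic to the identity, with $\Phi_t(\Sigma)=S_t$ and $\Phi'_t(\Sigma)=S'_t$.

Lemma 3 is unaffected by reversing the direction of either sweep. Reversing directions if necessary, we may therefore assume that
$$\Phi_0(V),\quad \Phi'_0(V),\quad \Phi_1(W),\quad \Phi'_1(W)$$
are the four handlebodies in $N$. This is why no assumption on orientations is needed.

Let $D=[0,1]^2$.

**Lemma 4.** *There is a continuous family of degree one maps $F_u:M\to M$, $u\in D$, with the following properties.*

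1. *Each $F_u|_\Sigma$ is smooth and has area less than $A$.*
2. *On the left and right edges of $D$, we have $F_{(0,t)}=\Phi_t$ and $F_{(1,t)}=\Phi'_t$.*
3. *On the bottom edge, each $F_u|_V$ is smooth, and either has image in $N$ or has rank at most one everywhere. On the top edge the same holds for $F_u|_W$.*

**Proof.** Transport the collapses of $\Phi_0(V)$ and $\Phi_0'(V)$ back to homotopies $c_s,c'_s:V\to V$. Extend them to homotopies of $M$ starting at the identity. Along the bottom edge use the path
$$\Phi_0\ \simeq\ \Phi_0c_1\ \simeq\ \Phi'_0c'_1c_1\ \simeq\ \Phi'_0c'_1\ \simeq\ \Phi'_0 .$$
The first and last stages are the collapses, during which $V$ maps into $N$. The second stage is $\Psi_sc_1$, where $\Psi_s$ is an isotopy from $\Phi_0$ to $\Phi'_0$ followed by the homotopy $\Phi'_0c'_s$. The third stage is $\Phi'_0c'_1c_{1-s}$. In these two middle stages the maps have rank at most one on $V$, so $\Sigma$ has area zero.

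Treat the top edge in the same way, using $W$. This defines $F_u$ for $u\in\partial D$, and all the maps $f_u=F_u|_\Sigma$ have area less than $A$. They are $\pi_1$-surjective because $\Sigma$ is a Heegaard surface.

Next we extend $f_u$ over $D$. Fix a metric $\sigma_*$ on $\Sigma$, and for $u\in\partial D$ put
$$\sigma_u=f_u^*(ds_M^2)+\varepsilon\sigma_*.$$
For small $\varepsilon>0$, all these metrics have area less than $A$. The map $f_u$ is 1-Lipschitz for $\sigma_u$, so its energy $\frac12\int|df_u|^2$ is less than $A$. The same is then true of the energy minimizer $\phi_{\sigma_u}$ given by (H).

Join $f_u$ to $\phi_{\sigma_u}$ by the geodesic homotopy. This homotopy is unique, because the maps are $\pi_1$-surjective and $\pi_1M$ has trivial centre. It therefore varies continuously around $\partial D$. In nonpositive curvature, energy is convex along geodesic homotopies. Since area is at most energy, every intermediate map has area less than $A$.

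Use these homotopies on a collar of $\partial D$. The space of metrics is convex, so the loop $\sigma_u$ extends over the remaining disc. On that disc use the maps $\phi_{\sigma_u}$, whose areas are at most $8\pi(h-1)<A$.

The family is now defined on $(\partial D\times M)\cup(D\times\Sigma)$. The rest of $D\times M$ consists of cells of dimensions 4 and 5. Since $M$ is aspherical, the family extends over them. Every $F_u$ is homotopic to the identity, and so has degree one. ∎

## 5. Colouring the graph

For each $u\in D$ we colour the vertices of $G$. The colour of $v$ records which side of the singular surface $F_u|_\Sigma$ contains $\gamma_v$.

Fix $u$ and $v$, and write $F=F_u$. Identify $\operatorname{int}U_v$ with $\mathbb C\times S^1$, so that $\gamma_v=\{0\}\times S^1$. On the open set $O=F^{-1}(\operatorname{int}U_v)$, write $F=(\zeta,\tau)$.

A *push at $v$* is a continuous function $\eta:M\to\mathbb C$, with compact support in $O$, such that $\zeta+\eta$ has no zero on $\Sigma\cap O$. Let $F^\eta$ equal $(\zeta+\eta,\tau)$ on $O$ and $F$ elsewhere. Then $F^\eta(\Sigma)$ misses $\gamma_v$, so $F^\eta|_V$ has a well-defined mod 2 degree over the points of $\gamma_v$. Call this degree the *value* of the push.

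*Pushes exist.* Choose a regular value $r_0\in(R_v-2,R_v-1)$ of $r\circ F|_\Sigma$, and let $U'=\{r\le r_0\}$. By (A2), inequality (2) and Lemma 4(1), each component $C$ of $\Sigma\cap F^{-1}(U')$ represents zero in $H_2(U',\partial U';\mathbb Z)$. In other words, $\zeta$ has total winding number zero on $\partial C$. So $\zeta|_{\partial C}$ extends to a nowhere zero function $\zeta'$ on $C$. Put $\eta=\zeta'-\zeta$ on each $C$, and $\eta=0$ outside $F^{-1}(\operatorname{int}U')$. Tietze's theorem extends $\eta$ to a push.

At the parameter $u$, call $v$

- *white* if all pushes at $v$ have value $0$;
- *black* if all have value $1$;
- *grey* if both values occur.

**Lemma 5.**

1. *For each $v$, the set of $u$ at which $v$ is white is closed. So is the set at which $v$ is black.*
2. *On the left and right edges of $D$, the vertex $v$ is black if $U_v\subset F_u(V)$, and white if $U_v\subset F_u(W)$.*
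3. *No vertex is black on the bottom edge, and no vertex is white on the top edge.*

**Proof.** (1) A push for $F_u$ is also a push for every nearby $F_{u'}$, with the same value. So the set of parameters at which a given value occurs is open.

(2) Here $O$ misses $\Sigma$, so $F^\eta$ is homotopic to the diffeomorphism $F$ relative to $\Sigma$. The value of every push is thus the degree of $F|_V$ over $\gamma_v$.

(3) On the bottom edge, Lemma 4(3) and Sard's theorem give a circle $\{z\}\times S^1\subset\operatorname{int}U_v$ that misses $F(V)$. Choose a continuous $\rho:M\to[0,1]$, with compact support in $O$, that equals $1$ wherever $|\zeta|\le|z|$. For $\eta=-z\rho$ we have
$$(F^\eta)^{-1}(\gamma_v)=F^{-1}(\{z\}\times S^1).$$
This set misses $V$, so $\eta$ is a push of value $0$. On the top edge, the same construction makes this set miss $W$. The value is then $\deg F^\eta=1$. ∎

A *completion* of the colouring is a choice of $\xi_v\in\mathbb F_2$ for every vertex, with $\xi_v=0$ at white vertices and $\xi_v=1$ at black vertices. At grey vertices the choice is free. Let $G_\xi$ be the subgraph of $G$ containing all vertices and those edges $vv'$ with $\xi_v\ne\xi_{v'}$.

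**Lemma 6.** *For every $u$ and every completion $\xi$, the adjacency matrix of $G_\xi$ has rank at most $2h$ over $\mathbb F_2$.*

**Proof.** Use $\mathbb F_2$ coefficients. At each $v$ choose a push of value $\xi_v$. These pushes take place in disjoint solid tori, so we may apply them simultaneously without changing their values. We obtain a map of pairs $(V,\Sigma)\to(M,E)$, where
$$E=M\setminus\bigcup_v\gamma_v\cong S^3\setminus L.$$
It sends the fundamental class to $\sum\xi_v[U_v]\in H_3(M,E)$. So its restriction $f:\Sigma\to E$ satisfies
$$f_*[\Sigma]=\sum_v\xi_v[T_v].$$

Let $\alpha_v\in H^1(E)$ be linking number with $K_v$. On a boundary torus $T$ with meridian $\mu$ and longitude $\lambda$,
$$\langle\alpha_v\smile\alpha_{v'},[T]\rangle=\alpha_v(\mu)\alpha_{v'}(\lambda)+\alpha_v(\lambda)\alpha_{v'}(\mu).$$
This is zero if $v=v'$. For $v\ne v'$, it equals $\operatorname{lk}(K_v,K_{v'})$ on $T_v$ and on $T_{v'}$, and zero on the other tori. Hence, for $v\ne v'$,
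$$\langle f^*\alpha_v\smile f^*\alpha_{v'},[\Sigma]\rangle=(\xi_v+\xi_{v'})\operatorname{lk}(K_v,K_{v'}).$$
By (1), the matrix of these cup products is the adjacency matrix of $G_\xi$. The classes $f^*\alpha_v$ lie in $H^1(\Sigma)$, which has dimension $2h$. ∎

## 6. The contradiction

For $1\le i\le p-1$, both $\mathsf w_{i1}$ and $\mathsf e_{iq}$ are ends of caps. Define *row $i$* to be the union of the following $q+1$ disjoint paths: the cap edge at $\mathsf w_{i1}$, the $q-1$ horizontal connectors between $Q_{i1},\dots,Q_{iq}$, and the cap edge at $\mathsf e_{iq}$. We do not define a row $p$.

For $1\le j\le q$, a *column path* with index $j$ runs from $\mathsf s_{1j}$ to $\mathsf n_{pj}$. It follows the vertical connectors and crosses each diamond by either $\mathsf{swn}$ or $\mathsf{sen}$. Every column path shares a vertex with every row.

Call a subgraph *white* or *black* if all its vertices have that colour, and *mixed* otherwise. A mixed path of positive length contains a mixed edge. Given any collection of pairwise disjoint mixed edges, we can choose a completion $\xi$ for which they all belong to $G_\xi$.

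**Lemma 7.** *At every $u\in D$, some row or column path is white or black.*

**Proof.** Suppose that all of them are mixed. We will choose pairwise disjoint mixed edges, one for each of the $p-1$ rows and one for each of the $q$ column indices.

If row $i$ contains a mixed edge, choose one. Otherwise each of its $q+1$ paths is white or black, and both colours occur. Then some $Q_{ij}$ has one of $\mathsf w,\mathsf e$ white and the other black. Let the row *mark* one such diamond.

If a vertical connector in column $j$ contains a mixed edge, choose one such edge. Otherwise some $Q_{ij}$ has both $\mathsf{swn}$ and $\mathsf{sen}$ mixed, since if not we could assemble a column path of a single colour. Let the column *mark* one such diamond.

The edges chosen so far are disjoint. Now choose edges in the marked diamonds.

- *The diamond is marked only by its row.* Neither $\mathsf w$ nor $\mathsf e$ lies on a chosen edge, and at most one of $\mathsf n,\mathsf s$ does. Say $\mathsf n$ does not. Choose a mixed edge of $\mathsf{wne}$.
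- *The diamond is marked only by its column.* Neither $\mathsf n$ nor $\mathsf s$ lies on a chosen edge, and at most one of $\mathsf w,\mathsf e$ does. Say $\mathsf w$ does not. Choose a mixed edge of $\mathsf{swn}$.
- *The diamond is marked by both.* None of its vertices lies on a chosen edge. Say $\mathsf w$ is white and $\mathsf e$ is black. Then $\mathsf n,\mathsf s$ are neither both white nor both black, so one of them is not white and the other is not black. Choose the edge joining the former to $\mathsf w$ and the edge joining the latter to $\mathsf e$.

We now have $p-1+q=h+1$ disjoint mixed edges. Take a completion $\xi$ for which they all lie in $G_\xi$. Let $Z$ be the subgraph of $G_\xi$ induced on their $2h+2$ endpoints.

The chosen edges form the only perfect matching of $Z$. Indeed, a second perfect matching would give a cycle in $Z$ in which every other edge is chosen. A connector has more than $2h+2$ vertices, so this cycle must be a diamond. It contains two chosen edges, so it was marked by both its row and its column. Hence $\xi_{\mathsf w}\ne\xi_{\mathsf e}$. But then $\mathsf{wn}$ and $\mathsf{ne}$ cannot both lie in $G_\xi$.

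Over $\mathbb F_2$, the determinant of an adjacency matrix counts perfect matchings, because the term of any other permutation is zero or cancels with that of its inverse. So the adjacency matrix of $Z$ is invertible. The adjacency matrix of $G_\xi$ therefore has rank at least $2h+2$, contradicting Lemma 6. ∎

**Proof of Theorem 1.** Define four subsets of $D$ by the following conditions:

- $X_0$: some row or column path is white.
- $X_1$: some row or column path is black.
- $Y_{\rm row}$: there are both a white row and a black row.
- $Y_{\rm col}$: there are both a white column path and a black column path.

All four sets are closed, by Lemma 5(1). Lemma 7 says that $D=X_0\cup X_1$. By Lemma 5(3), the bottom edge lies in $X_0\setminus X_1$ and the top edge lies in $X_1\setminus X_0$.

Every row meets every column path, so a row and a column path cannot have opposite colours. Therefore
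$$X_0\cap X_1=Y_{\rm row}\cup Y_{\rm col},\qquad Y_{\rm row}\cap Y_{\rm col}=\varnothing .$$

At each point of the left edge, some $Q_{i1}\cup\dots\cup Q_{iq}$ is white or black, by Lemmas 3(3) and 5(2). This subgraph meets every column path, so the left edge misses $Y_{\rm col}$. Similarly, at each point of the right edge some $Q_{1j}\cup\dots\cup Q_{pj}$ is white or black. This subgraph meets every row, so the right edge misses $Y_{\rm row}$. Thus the closed sets
$$Y_0=Y_{\rm row}\cup(\text{left edge}),\qquad Y_1=Y_{\rm col}\cup(\text{right edge})$$
are disjoint.

Consider the two continuous functions
$$\operatorname{dist}(u,X_0)-\operatorname{dist}(u,X_1),\qquad \operatorname{dist}(u,Y_0)-\operatorname{dist}(u,Y_1).$$
The first is negative on the bottom edge and positive on the top edge. The second is negative on the left edge and positive on the right edge. By the two-dimensional intermediate value theorem (Poincaré–Miranda), they have a common zero $u$.

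Since $X_0$ and $X_1$ cover $D$, the vanishing of the first function gives $u\in X_0\cap X_1\subset Y_0\cup Y_1$. But the second function has no zero on $Y_0\cup Y_1$. This is a contradiction.

The genus $h=p+q-2$ stabilizations of $H$ and $H'$ are therefore inequivalent, and the stable genus of $H$ and $H'$ is at least $p+q-1$. ∎

For $p=q=n-1$, both surfaces have genus $n$ and their stable genus is at least $2n-3$. Each must be stabilized at least $n-3\ge1$ times, which proves Corollary 2.
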